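# Tutte-unique graphs and the Bollobás–Pebody–Riordan conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is Tutte-unique if it is determined by its Tutte polynomial, or equivalently by the joint distribution of the cut and cycle activities of its fourientations. Bollobás, Pebody and Riordan (2000) conjectured that almost all graphs are Tutte-unique. We prove the conjecture on the logarithmic scale: there are $2^{\binom n2-O(n^{19/10})}$ Tutte-unique simple graphs on $n$ vertices. More precisely, almost every graph on $h$ vertices is an induced subgraph of a Tutte-unique graph with only $O(h^{9/10})$ additional vertices.

## 1. Introduction

How much does the Tutte polynomial $T_G(x,y)$ know about the graph $G$? Tutte [14] introduced it as the generating function of two activities of spanning trees. Las Vergnas [10] and Gordon and Traldi [7] found corresponding expansions over orientations and over subgraphs. Backman, Hopkins and Traldi [2] united these using *fourientations*, in which each edge may be directed either way, both ways, or not at all. Each of these expansions shows that $T_G$ records just the joint distribution of two integer statistics.

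Non-isomorphic graphs can share this distribution, even when they are highly connected [3, 15]. Nevertheless, Bollobás, Pebody and Riordan [3] conjectured that almost every graph is determined by its Tutte polynomial. Uniqueness has been proved for a number of special families. For instance, de Mier and Noy [12] treated wheels, ladders, squares of cycles, hypercubes and complete multipartite graphs; see [4, 13] for surveys. For the analogous question about the adjacency spectrum, Koval and Kwan [9] constructed exponentially many examples. To our knowledge, no lower bound of the form $2^{\Omega(n^2)}$ was known for the number of $n$-vertex graphs determined by their Tutte polynomials. Our purpose is to prove such a bound with the best possible leading constant.

We first fix some terminology. Graphs may have loops and multiple edges unless they are called simple. A graph $G$ is *Tutte-unique* if every graph $G'$ without isolated vertices that satisfies $T_{G'}=T_G$ is isomorphic to $G$. For $S\subseteq V(G)$, we write $e(S)$ for the number of edges with both ends in $S$, and $\partial S$ for the set of edges with exactly one end in $S$. "Almost every" refers to the uniform distribution on simple graphs with a given vertex set.

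**Theorem 1.1.** *There is an absolute constant $B$ with the following property. Let $H$ be a simple graph on $h\ge1$ vertices, all of whose degrees are within $w$ of $h/2$. Then for every integer*
$$n\ \ge\ h+B\,(w+h^{9/10})$$
*there is a Tutte-unique simple graph on $n$ vertices that contains $H$ as an induced subgraph.*

**Corollary 1.2.**

1. *The number of Tutte-unique simple graphs on $n$ vertices, up to isomorphism, is $2^{\binom n2-O(n^{19/10})}$. So is the number of distinct Tutte polynomials of simple graphs on $n$ vertices.*
2. *Almost every graph on $h$ vertices is an induced subgraph of a Tutte-unique graph on $h+O(h^{9/10})$ vertices.*
3. *Every simple graph on $h$ vertices is an induced subgraph of a Tutte-unique graph on $2h+O(h^{9/10})$ vertices.*

These results do not settle the conjecture itself, since the graphs we construct form a vanishing fraction of all graphs. They show that the Tutte polynomial can record, and certify against every competing graph, all but $o(n^2)$ of the $\binom n2$ bits that specify a graph.

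The paper is organized as follows. Section 2 recalls the facts we need. Section 3 proves Theorem 1.1. We attach to $H$ a small set of vertices of minimum degree, and we address each pair of other vertices through their degrees and their neighbors in this set. The proof rests on a key lemma, Lemma 3.3, which says that $T_G$ determines the list of these addresses together with the adjacency of each pair. Section 4 discusses the cancellations that this lemma must exclude, and Section 5 poses some questions. We construct the addresses in Appendix A and prove the key lemma in Appendix B.

## 2. Background results

### 2.1. Activities and colorings

Let $G$ be connected with $n$ vertices and edge set $E$. For $A\subseteq E$, let $\kappa(A)$ be the number of components of $(V(G),A)$. Then
$$T_G(x,y)=\sum_{A\subseteq E}(x-1)^{\kappa(A)-1}(y-1)^{|A|+\kappa(A)-n}.$$
If $I(O)$ and $L(O)$ are the sets of cut active and cycle active edges of a fourientation $O$, then [2, Theorem 1.1] specializes to
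$$\sum_O x^{|I(O)|}y^{|L(O)|}=2^{|E|}\,T_G(2x,2y).$$
Thus the graphs of Theorem 1.1 can be recognized from the distribution of $(|I(O)|,|L(O)|)$.

We will work with the equivalent Potts form
$$Z_G(q,t):=\sum_{A\subseteq E}q^{\kappa(A)}(1-t)^{|A|}t^{|E\setminus A|}
=q(1-t)^{n-1}t^{|E|-n+1}\,T_G\!\left(1+\frac{qt}{1-t},\frac1t\right).\tag{2.1}$$
The sum defines $Z_G$ for disconnected graphs too. For a positive integer $q$, it equals the sum over all $q$-colorings of $V(G)$ of $t^b$, where $b$ is the number of edges whose ends receive different colors. In particular, $Z_G(2,t)$ gives the number of cuts of each size.

The Tutte polynomial records the number of edge sets of each size and rank, and it records whether the cycle matroid is connected. This yields the following standard fact.

**Lemma 2.1** (see [12]). *Let $G$ be simple and 2-connected. If $G'$ has no isolated vertices and $T_{G'}=T_G$, then $G'$ is simple and 2-connected, with the same numbers of vertices and edges as $G$. Hence $Z_{G'}=Z_G$.*

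### 2.2. Three classical tools

**Lemma 2.2.** *For $p\ge3$, any $p$ integers in $[0.48p,\,0.52p]$ with even sum are the degrees of a simple graph on $p$ vertices.*

*Proof.* Order the integers as $d_1\ge\dots\ge d_p$. By the Erdős–Gallai theorem [6], it suffices to check that
$$\sum_{i\le k}d_i\le k(k-1)+\sum_{i>k}\min(d_i,k)\qquad(1\le k\le p).$$
For $k\le0.48p$ the right side is $k(p-1)$. For larger $k$, the right side minus the left is at least $k^2-(p+1)k+0.48p^2$. This quadratic has negative discriminant. ∎

**Lemma 2.3** (Lindström [11]). *In a field of characteristic two, a pair $\{x,y\}$ of distinct elements is determined by $x+y$ and $x^3+y^3$.*

Indeed, the identity $x^3+y^3=(x+y)^3+xy(x+y)$ determines $xy$.

**Lemma 2.4.** *If $Q\in\mathbb Z[\alpha,\beta]$ is nonzero, then the mean of $\log|Q|$ over the torus $|\alpha|=|\beta|=1$ is nonnegative.*

This mean is the logarithmic Mahler measure of $Q$. Jensen's formula, applied in each variable in turn, bounds it below by the logarithm of the absolute value of a nonzero coefficient.

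## 3. Proving Theorem 1.1

We begin with a class of graphs whose Tutte polynomials can be partly decoded.

**Definition 3.1.** Let $G$ be a simple graph on $n$ vertices, with a partition $V(G)=C\sqcup U\sqcup Y$ into nonempty sets. Put $c:=|C|$ and $N:=|U|$. For $u\in U$, let $C(u)$ be the set of neighbors of $u$ in $C$, and let $a(u):=|C(u)|$. Let $d,\gamma,K$ be integers with
$$d\ge n/2+\gamma,\qquad \gamma\ge100(c+3),\qquad K>12\log_2(2N^2).$$
We call $G$ *layered* with these parameters if the following hold.

- **(L1)** The set $C$ is independent, and its vertices have degree $d$.
- **(L2)** Each $u\in U$ has degree $d+\gamma+\lambda(u)$, where $\lambda(u)$ is a multiple of $K$ and $0\le\lambda(u)\le\gamma/10$.
- **(L3)** The vertices of $Y$ have degree at least $d+3\gamma$, and one of them has degree $n-1$.
- **(L4)** Each $a(u)$ is even.

Condition (L3) forces $n\ge8\gamma$, so $d\ge5\gamma$. Given the parameters, the partition can be read from the degrees.

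**Definition 3.2.** In a layered graph, the *profile* of a vertex $u\in U$ is $(\lambda(u),a(u))$. The *profile* of a pair $\{u,v\}\subseteq U$ of distinct vertices is
$$\big(\lambda(u)+\lambda(v),\ \ a(u)+a(v),\ \ |C(u)\cap C(v)|,\ \ \varepsilon(u,v)\big),$$
where $\varepsilon(u,v)$ is $1$ if $u$ and $v$ are adjacent and $0$ otherwise.

Our key lemma makes no structural assumption about the competing graph.

**Lemma 3.3.** *Let $G$ be layered, and let $G'$ be a graph without isolated vertices such that $T_{G'}=T_G$. Then $G'$ is layered with the same parameters. Moreover, $G$ and $G'$ have the same degree sequence, the same multiset of vertex profiles, and the same multiset of pair profiles.*

The proof is in Appendix B. To use the lemma, we arrange that the first three entries of a pair profile identify the pair. Recognizing vertices by their neighbors among vertices of extreme degree is an idea of Babai, Erdős and Selkow [1]. Here we can see only the sizes of these neighborhoods and of their intersections.

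**Definition 3.4.** An *address system* on a set $U$ consists of:

- a set $C$, partitioned into nonempty blocks $C_1,\dots,C_J$;
- for each $u\in U$, a union of blocks $C(u)$, of size $a(u)$, and an integer $\lambda(u)\ge0$;
- elements $p_1,\dots,p_J\in U$, called *markers*, with $C(p_j)=C_j$.

These must satisfy three conditions.

- **(A1)** An element $u$ is determined by $(\lambda(u),a(u))$.
- **(A2)** A pair $\{u,v\}$ that contains a marker is determined, among all pairs, by $\lambda(u)+\lambda(v)$ and $a(u)+a(v)$.
- **(A3)** Every pair $\{u,v\}$ is determined by $\lambda(u)+\lambda(v)$, $a(u)+a(v)$ and $|C(u)\cap C(v)|$.

**Theorem 3.5.** *Let $G$ be a layered graph in which the sets $C(u)$ and the integers $\lambda(u)$ form an address system. Suppose that $Y$ is a clique, that every vertex of $Y$ is adjacent to all of $U$, and that $Y$ can be ordered so that the neighbors in $Y$ of each vertex of $C$ form an initial segment. Then $G$ is Tutte-unique.*

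*Proof of Theorem 3.5 from Lemma 3.3.* Let $G'$ have no isolated vertices and satisfy $T_{G'}=T_G$. It is layered, say with parts $C',U',Y'$, and these have the same sizes as $C,U,Y$. By (A1) there is a unique bijection $U\to U'$ that preserves vertex profiles. We use it to identify $U'$ with $U$. Each pair then has the same first two profile entries in both graphs.

By (A2) and the equality of the multisets of pair profiles, a pair containing a marker has the same entire profile in both graphs. So the sets $C'_j:=C'(p_j)$ are disjoint and satisfy $|C_j'|=|C_j|$. Hence they partition $C'$. For every $u\in U$ we also have
$$|C'(u)\cap C'_j|=|C(u)\cap C_j|\in\{0,|C_j|\}.$$
Identify each $C'_j$ with $C_j$ arbitrarily. The two graphs now have the same edges between $C$ and $U$.

Consequently every pair has the same first three profile entries in both graphs. By (A3), it has the same fourth entry too. Since $C$ is independent in both graphs, $G$ and $G'$ agree on $C\cup U$.

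Finally, identify $Y'$ with $Y$ by a bijection that preserves degrees. Each vertex of $C\cup U$ has equally many neighbors in $Y$ in the two graphs. So $U$ is completely joined to $Y$ in $G'$, and counting all edges shows that $Y$ is a clique in $G'$. It follows that each vertex of $Y$ has equally many neighbors in $C$ in the two graphs.

Suppose $v\in C$ has $r_v$ neighbors in $Y$. In $G$, and therefore in $G'$, the first $i$ vertices of $Y$ send $\sum_{v\in C}\min(i,r_v)$ edges to $C$. This is possible only if each $v$ has exactly $\min(i,r_v)$ neighbors among them. Taking $i=r_v$ shows that $v$ has the same neighbors in both graphs. ∎

It remains to fit a given graph inside one that satisfies Theorem 3.5. We need an address system of sublinear size.

**Lemma 3.6.** *For all sufficiently large $N$, a set $U$ of size $N$ has an address system such that:*

1. *$|C|$ and all $\lambda(u)$ are $O(N^{8/9}\log^4N)$;*
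2. *all $a(u)$ are even, and all $\lambda(u)$ are multiples of an even integer $K>12\log_2(2N^2)$;*
3. *each element of $C$ lies in $N/2+O(N^{2/3})$ of the sets $C(u)$.*

The construction is in Appendix A. Figure 1 summarizes the graph we are about to build.

| Part | Size | Degrees | Role |
|---|---|---|---|
| $C$ | $o(w)$ | $d$ | carries the addresses |
| $V(H)\subseteq U$ | $h$ | $d+\gamma+\lambda(u)$ | the given graph |
| $P\subseteq U$ | $\gamma$ | $d+\gamma+\lambda(u)$ | adjusts the degrees in $U$ |
| $Y$ | at least $6\gamma$ | at least $n-1-c$ | raises all degrees above $n/2$ |

*Figure 1. The parts of $G$ in the main case of Theorem 1.1, where $\gamma=\lceil100w\rceil$.*

*Proof of Theorem 1.1 from Theorem 3.5 and Lemma 3.6.* Let $h_0$ be a sufficiently large constant. We first treat the main case
$$h\ge h_0,\qquad h^{9/10}\le w\le h/1000,\qquad n\ge h+800w.$$
Put $p:=\gamma:=\lceil100w\rceil$. Let $P$ be a set of $p$ new vertices, and put $U:=V(H)\cup P$, so that $N=h+p$. Take an address system on $U$ from Lemma 3.6. The $O(\cdot)$ quantities in that lemma are all $o(w)$, uniformly as $h\to\infty$. In particular, the even integers $\delta(u):=\lambda(u)-a(u)$ are $o(w)$.

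*Step 1: the edges inside $U$.* Choose an even integer $b$ such that the mean of
$$r(u):=b+\delta(u)-\deg_H(u)\qquad(u\in V(H))$$
is within $1$ of $p/2$. Then $|b-N/2|\le w+o(w)$. Also $|r(u)-p/2|\le3w$, so $0\le r(u)\le p$.

Start with $H$. Going cyclically around $P$, join each $u\in V(H)$ in turn to the next $r(u)$ vertices. Now each $u\in V(H)$ has degree $b+\delta(u)$. Each vertex of $P$ has degree within $1+h/p=o(w)$ of $h/2$.

To reach degree $b+\delta(u)$, a vertex $u\in P$ needs a number of further edges that is within $2w$ of $p/2$. These numbers lie in $[0.48p,\,0.52p]$. Their sum is even, because all the target degrees are even. By Lemma 2.2 we can supply the missing edges inside $P$. We obtain a graph on $U$ that induces $H$ and in which every $u$ has degree $b+\lambda(u)-a(u)$.

*Step 2: the other edges.* Add $C$ as an independent set, and join each $u\in U$ to $C(u)$. Add an ordered clique $Y$ of size $y:=n-N-c$, completely joined to $U$. Since $n\ge h+800w$, we have $y\ge6\gamma$. Put
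$$d:=b+y-\gamma .$$
Each $u\in U$ now has degree $d+\gamma+\lambda(u)$.

The number of neighbors in $U$ of a vertex $v\in C$ is within $3w$ of $b$. So the number $r_v$ of further edges it needs to reach degree $d$ is within $3w$ of $y-\gamma$, and $1\le r_v\le y$. Join $v$ to the first $r_v$ vertices of $Y$. Call the resulting graph $G$.

*Step 3: verification.* For large $h$ we have $\gamma\ge100(c+3)$ and $\lambda(u)\le\gamma/10$. Also
$$d-n/2=(b-N/2)+y/2-\gamma-c/2\ge\gamma .$$
The first vertex of $Y$ has degree $n-1$. Every vertex of $Y$ has degree at least
$$N+y-1=d+\gamma+(N-b-1)\ge d+3\gamma,$$
where the inequality uses $w\le h/1000$. So $G$ is layered, and it is Tutte-unique by Theorem 3.5.

*Step 4: the remaining cases.* We may assume that $h^{9/10}\le h/1000$ for all $h\ge h_0$. If $h\ge h_0$ and $w\le h/1000$, apply the main case with $\max(w,h^{9/10})$ in place of $w$.

Otherwise, add isolated vertices to $H$ until it has $h':=\max(h,h_0)$ vertices. Take two copies of the result. Join $u$ in the first copy to $v$ in the second whenever $u$ and $v$ are nonadjacent, including when $u=v$. This gives an $h'$-regular graph on $2h'$ vertices that induces $H$. The main case applies to it whenever
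$$n\ge2h'+800(2h')^{9/10},\tag{3.1}$$
and in particular whenever $n\ge4h'$. Hence $B:=\max(4000,4h_0)$ works in all cases. ∎

*Proof of Corollary 1.2 from Theorem 1.1.* By Hoeffding's inequality [8], almost every graph on $h$ vertices has all its degrees within $h^{9/10}$ of $h/2$. This proves (2), and (3.1) proves (3).

For (1), put $h:=n-\lceil2Bn^{9/10}\rceil$. For large $n$, at least half of the graphs on $\{1,\dots,h\}$ extend to Tutte-unique graphs on $\{1,\dots,n\}$. Different graphs have different labeled extensions. So there are at least
$$2^{\binom h2-1}\big/\,n!=2^{\binom n2-O(n^{19/10})}$$
isomorphism classes of Tutte-unique graphs, and their Tutte polynomials are distinct. The upper bound $2^{\binom n2}$ is trivial. ∎

## 4. An example and discussion of the key lemma

Put $f_j:=1+\xi t^{-j}$ for $j=0,1,2$. In Appendix B we extract from $T_G$ the polynomial
$$\sum_{\{u,v\}\subseteq U}t^{\lambda(u)+\lambda(v)-\varepsilon(u,v)}\;
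f_0^{\,c-|C(u)\cup C(v)|}\;f_1^{\,|C(u)\triangle C(v)|}\;f_2^{\,|C(u)\cap C(v)|}.\tag{4.1}$$
Each summand depends only on a pair profile. The difficulty is that different multisets of summands can have the same sum.

**Example 4.1.** Already for $c=1$ we have
$$f_0+t f_2=f_1+t f_1 .$$
On the left, one pair has no neighbor in $C$ and another has a common neighbor in $C$. On the right, each pair sends exactly one edge to $C$. Multiplying by monomials in $t,f_0,f_1,f_2$ gives many more such relations.

**Remark 4.2.** Linear independence cannot prove the key lemma. When $w=h^{9/10}$, the polynomial (4.1) has $O(h^{9/5})$ coefficients, yet it must distinguish about $2^{\binom h2}$ graphs. Its summands therefore satisfy many linear relations. Instead, we use (L2) and (L4) to show that every nontrivial integer relation has coefficients too large to arise as a difference of two graphs. A similar use of Mahler measure to separate sums of powers occurs in the study of Bernoulli convolutions; see [5].

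## 5. Possible extensions

**Remark 5.1.** The conjecture of [3] remains open. A uniformly random graph is not layered: its degrees have no gap of the required size, and they do not lie in a sparse arithmetic progression. An intermediate goal would be to show that almost every graph on $n$ vertices shares its Tutte polynomial with at most $2^{o(n^2)}$ simple graphs on the same vertex set.

**Remark 5.2.** Is *every* simple graph on $h$ vertices an induced subgraph of a Tutte-unique simple graph on $h+o(h)$ vertices? We use minimum degree above $n/2$ to exclude sparse cuts in a competing graph. Sparse graphs would need a different argument at that point.

**Remark 5.3.** Bollobás, Pebody and Riordan also conjectured that the chromatic polynomial alone determines almost every graph. Our proof uses both variables of $T_G$. We do not know whether Corollary 1.2(1) holds for the chromatic polynomial.

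## Appendix A. Constructing an address system

Here we prove Lemma 3.6. Let $k$ be the least odd integer with $2^{9k}\ge N$. Put $M:=2^{8k}$ and $J:=26k$, and let $K$ be the least even integer greater than $12\log_2(2N^2)$. Then
$$M=O(N^{8/9}),\qquad J,K=O(\log N),\qquad 3^{5k}<M.$$

Let $\mathbb F$ be the field with $2^{9k}$ elements, and fix a basis of it over $\mathbb F_2$. For $x\in\mathbb F$, write $(x,x^3)$ as a string of $18k$ bits. Cut it into consecutive strings $z^1,z^2,z^3$ of lengths $5k,5k,8k$, with the positions in each numbered from $0$. The strings $z^1$ and $z^2$ together determine $x$.

Set aside $J$ elements of $U$ as markers, and call the others *ordinary*. We assign distinct field elements to the ordinary elements, and write $z^i(u)$ for the resulting strings. Since $9k$ is odd, cubing permutes $\mathbb F$. So each of the $18k$ bits equals $1$ on exactly half of $\mathbb F$.

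Under a random assignment, consider the number of ordinary elements on which a given bit equals $1$. Hoeffding's inequality for sampling without replacement [8] shows that it differs from $(N-J)/2$ by more than $N^{2/3}$ with probability at most $2\exp(-2N^{1/3})$. We fix an assignment for which this happens for no bit.

For each position of $z^2$ and of $z^3$ we create two blocks, one for each value of the bit. Their sizes are as follows.

| Position | Block for the bit $0$ | Block for the bit $1$ |
|---|---|---|
| position $j$ of $z^2$ | $2(M-3^j)$ | $2(M+3^j)$ |
| position $j$ of $z^3$ | $2^{j+1}$ | $2^{j+1}$ |

These are the $J$ blocks $C_1,\dots,C_J$, and $|C|=O(kM)$. For ordinary $u$, let $C(u)$ be the union of the blocks selected by its bits, and put
$$\lambda(u):=K\sum_j3^jz^1_j(u)<KM/2 .$$
For the markers, put $C(p_i):=C_i$ and $\lambda(p_i):=KM(i+3Ji^2)$. Assertions (1)–(3) of Lemma 3.6 follow directly. We check (A1)–(A3).

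For ordinary $u$ we have
$$a(u)=a_0+4\sum_j3^jz^2_j(u),$$
where $a_0$ does not depend on $u$. So $\lambda(u)$ and $a(u)$ determine $z^1(u)$ and $z^2(u)$, and hence $u$. The markers have distinct values of $\lambda$, all at least $KM$. This proves (A1).

Give $p_i$ the index $i$, and give ordinary elements the index $0$. If $u$ and $v$ have indices $i$ and $i'$, then
$$\left\lfloor\frac{\lambda(u)+\lambda(v)}{KM}\right\rfloor=(i+i')+3J(i^2+i'^2).$$
Since $i+i'<3J$, this number determines $i+i'$ and $i^2+i'^2$, and so it determines the two indices. If the pair contains a marker, we subtract that marker's values of $\lambda$ and $a$ from the two sums and apply (A1). This proves (A2).

It remains to prove (A3) for ordinary $u$ and $v$. Adding two numbers whose ternary digits are $0$ or $1$ involves no carries. Hence $\lambda(u)+\lambda(v)$ determines $z^1(u)+z^1(v)$, and $a(u)+a(v)$ determines $z^2(u)+z^2(v)$. Moreover,
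$$a(u)+a(v)-2|C(u)\cap C(v)|=|C(u)\triangle C(v)|\equiv4\sum_{j:\ z^3_j(u)\ne z^3_j(v)}2^j\pmod{4M}.$$
The sum over $j$ is less than $M$, so it is determined, and with it $z^3(u)+z^3(v)$ modulo $2$. If $x$ and $y$ are the field elements assigned to $u$ and $v$, we have now recovered $x+y$ and $x^3+y^3$. Lemma 2.3 completes the proof. ∎

## Appendix B. Proof of the key lemma

Throughout, $G$ and $G'$ are as in Lemma 3.3. The minimum degree of $G$ exceeds $n/2$, so $G$ is 2-connected. By Lemma 2.1, $G'$ is a simple connected graph on $n$ vertices, and $Z_{G'}=Z_G$.

### B.1. Recovering the degrees

**Lemma B.1.** *The graph $G'$ has the same degree sequence as $G$, and it satisfies (L1)–(L3) with the same parameters.*

*Proof.* The two graphs have equally many cuts of each size. In a simple graph of minimum degree at least $d$, a cut whose smaller side has $s$ vertices has at least $s(d-s+1)$ edges. Here $1\le s\le n/2\le d-2$. So this bound is at least $d$ in all cases, at least $2d-2$ if $s\ge2$, and at least $3d-6$ if $s\ge3$.

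All cuts of $G$, and hence all cuts of $G'$, therefore have at least $d$ edges. So $G'$ has minimum degree at least $d$, and the bounds above apply to it too. Since $2d-2>n-1$, the cuts of size at most $n-1$ in either graph are exactly those that separate a single vertex. Thus the degree sequences agree. This defines the partition $C',U',Y'$ and gives all of (L1)–(L3) except the independence of $C'$.

An edge inside $C'$ would give a cut of size $2d-2$. But $G$ has no such cut. The cases $s=1$ and $s\ge3$ are excluded by size, and when $s=2$ conditions (L1)–(L3) give at least $2d$ edges. ∎

### B.2. Isolating vertices and pairs

Define the Laurent polynomial
$$\Psi_G(\xi,t):=\left.\frac{Z_G(x+1,t)}{x+1}\right|_{x=\xi t^{-d}} .$$
For $s=1,2$, let $\Phi_s$ be the part of $\Psi_G$ formed by the monomials $\xi^it^j$ with $i\le c+2$ and $|j-s\gamma|<\gamma/2$. The graphs $G$ and $G'$ give the same $\Phi_s$. With $f_j=1+\xi t^{-j}$ as before, put
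$$\alpha:=f_1/f_0,\qquad\beta:=f_2/f_1 .$$

**Lemma B.2.** *Let the parameters be as in Definition 3.1. For any graph satisfying (L1)–(L3),*
$$\Phi_1=\xi\,t^{\gamma}f_0^{\,c}\sum_{u\in U}t^{\lambda(u)}\alpha^{a(u)},\tag{B.1}$$
$$\Phi_2=\xi^2t^{2\gamma}f_0^{\,c}\sum_{\{u,v\}\subseteq U}t^{\lambda(u)+\lambda(v)-\varepsilon(u,v)}\,\alpha^{|C(u)\cup C(v)|}\,\beta^{|C(u)\cap C(v)|}.\tag{B.2}$$

*Proof.* Let $\rho\in Y$ have degree $n-1$. For a positive integer $x$, classify the $(x+1)$-colorings by the set $S$ of vertices colored differently from $\rho$. This gives
$$\frac{Z_G(x+1,t)}{x+1}=\sum_{S\not\ni\rho}t^{|\partial S|}Z_{G[S]}(x,t),$$
which is therefore an identity of polynomials. Expanding by (2.1), we obtain
$$\Psi_G=\sum_{(S,A)}\xi^{\kappa}(1-t)^{|A|}\,t^{\omega},\qquad \omega:=|\partial S|+e(S)-|A|-d\kappa .$$
Here $A$ ranges over the sets of edges inside $S$, and $\kappa$ is the number of components of $(S,A)$. A term can contribute to $\Phi_1$ or $\Phi_2$ only if
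$$\kappa\le c+2\qquad\text{and}\qquad\omega<5\gamma/2.\tag{B.3}$$
We claim that (B.3) forces $A=\varnothing$, $S\subseteq C\cup U$ and $|S\cap U|\le2$.

Partition $V(G)$ into $\kappa+1$ parts: the components of $(S,A)$, and the set $V(G)\setminus S$. Let $X$ be the number of edges between different parts. Then
$$X\le|\partial S|+e(S)-|A|=\omega+d\kappa<(c+3)n.$$
Let $R$ be the complement of a largest part. Each vertex of $R$ lies in a part of size at most $n/2$, so it has at least $\gamma$ neighbors in other parts. Hence
$$|R|\le2X/\gamma\le n/50 .$$
Each vertex of $R$ therefore has at least $n/4$ neighbors outside $R$. This improves the bound to
$$|R|\le4X/n\le4(c+3)\le\gamma/25 .$$

Since $C$ is independent, $e(R)\le|R|\cdot|R\setminus C|$. Also $X\ge|\partial R|=\sum_{v\in R}\deg v-2e(R)$. Consequently
$$\omega\ \ge\ X-d\kappa\ \ge\ d\,(|R|-\kappa)+\sum_{v\in R\setminus C}\Big(\deg v-d-\frac{\gamma}{10}\Big).$$
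The set $R$ is a union of $\kappa$ parts, so $|R|\ge\kappa$. A vertex of $U$ contributes at least $0.9\gamma$ to the last sum, a vertex of $Y$ contributes at least $2.9\gamma$, and $d\ge5\gamma$. So (B.3) gives
$$R\cap Y=\varnothing,\qquad|R\cap U|\le2,\qquad|R|=\kappa .$$
In particular $\rho\notin R$. So the chosen largest part is $V(G)\setminus S$, and $R=S$. Now $|S|=\kappa$ gives $A=\varnothing$, which proves the claim.

Conversely, suppose that $A=\varnothing$, that $S\subseteq C\cup U$, and that $W:=S\cap U$ has size $s\le2$. Then $\kappa=|S|\le c+2$ and
$$\omega=s\gamma+\sum_{u\in W}\lambda(u)-e(S).$$
Since $e(S)\le2c+1$, we have $|\omega-s\gamma|<\gamma/2$. Thus $\Phi_s$ is exactly the sum of these terms with $|W|=s$. For fixed $W$, summing over $S\cap C$ gives
$$\xi^s\,t^{\,s\gamma+\sum_{u\in W}\lambda(u)-e(W)}\prod_{v\in C}f_{j(v)},$$
where $j(v)$ is the number of neighbors of $v$ in $W$. The cases $s=1$ and $s=2$ are (B.1) and (B.2). ∎

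The functions $t$ and $\alpha$ are algebraically independent, because $\alpha$ is a nonconstant fractional linear function of $\xi$ over $\mathbb Q(t)$. So (B.1) shows that $G$ and $G'$ have the same multiset of vertex profiles. In particular $G'$ satisfies (L4), and it is layered.

### B.3. Excluding cancellations

It remains to compare the pair profiles. From $f_0-f_1=t(f_1-f_2)$ we get
$$t=\frac{1-\alpha}{\alpha(1-\beta)}.\tag{B.4}$$
Hence $\mathbb Q(\alpha,\beta)=\mathbb Q(\xi,t)$, and we may regard $\alpha$ and $\beta$ as independent variables. Write $\|Q\|$ for the sum of the absolute values of the coefficients of a polynomial $Q$.

**Lemma B.3.** *Let $Q_0,\dots,Q_m\in\mathbb Z[\alpha,\beta]$ satisfy $\sum_\ell\|Q_\ell\|<2^{K/12}$. If $\sum_\ell t^{K\ell}Q_\ell=0$, where $t$ is given by (B.4), then every $Q_\ell$ is zero.*

*Proof.* Otherwise we may assume that $Q_m\ne0$. Put $D:=\sum_\ell\|Q_\ell\|$. On the torus $|\alpha|=|\beta|=1$ we have $|Q_m|\le D$. At points of the torus where $1\le|t|<\infty$, the relation also gives
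$$|Q_m|\le\sum_{\ell<m}|t|^{-K(m-\ell)}|Q_\ell|\le D\,|t|^{-K}.$$
The inequality $|1-\alpha|\ge\sqrt2$ holds on half of the unit circle, and $|1-\beta|\le1$ holds on a third of it. So $|t|\ge\sqrt2$ on at least a sixth of the torus. The mean of $\log_2|Q_m|$ is therefore at most $\log_2D-K/12<0$. This contradicts Lemma 2.4. ∎

*Proof of Lemma 3.3.* For $\ell\ge0$ and $\varepsilon\in\{0,1\}$, consider the sum of
$$\alpha^{|C(u)\cup C(v)|}\beta^{|C(u)\cap C(v)|}$$
over the pairs with $\lambda(u)+\lambda(v)=K\ell$ and $\varepsilon(u,v)=\varepsilon$. Let $P_{\ell,\varepsilon}$ be this sum for $G$ minus the corresponding sum for $G'$. By (B.2),
$$\sum_\ell t^{K\ell}\big(P_{\ell,0}+t^{-1}P_{\ell,1}\big)=0.$$
Multiplying by $1-\alpha$ and using (B.4), we get $\sum_\ell t^{K\ell}Q_\ell=0$, where
$$Q_\ell:=(1-\alpha)P_{\ell,0}+\alpha(1-\beta)P_{\ell,1}.$$
Each graph has $\binom N2$ pairs, so
$$\sum_\ell\|Q_\ell\|\le4\binom N2<2N^2<2^{K/12}.$$
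By Lemma B.3, every $Q_\ell$ vanishes.

The monomial of a pair has total degree $a(u)+a(v)$, which is even in both graphs by (L4). Separating $Q_\ell=0$ into its parts of even and odd total degree gives
$$P_{\ell,0}=\alpha\beta P_{\ell,1}\qquad\text{and}\qquad P_{\ell,0}=P_{\ell,1}.$$
Hence $P_{\ell,0}=P_{\ell,1}=0$. A pair profile is determined by $\ell$, $\varepsilon$ and the exponents of $\alpha$ and $\beta$, so $G$ and $G'$ have the same multiset of pair profiles. Together with Lemma B.1 and the conclusion of Section B.2, this proves the key lemma. ∎
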